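\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle\!\langle}
\newcommand{\ra}{\rangle\!\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
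\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Open mirror symmetry for every topological type]{All genus open mirror symmetry for odd dimensional projective spaces, with domains of every topological type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu and Zong showed that topological recursion computes the equivariant counts of orientable bordered surfaces in $(\bP^1,\RP^1)$. We extend their theorem to non-orientable surfaces and to every pair $(\bP^{2m-1},\RP^{2m-1})$. For the projective line, the new B-model is the recursion on the quotient of the mirror curve by an involution, with one extra initial form in genus $\frac12$. A special case is a mirror theorem for the real Gromov-Witten invariants of Georgieva and Zinger, valid in all genera and in the non-equivariant limit.
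\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{Topological recursion and the projective line}
The Chekhov-Eynard-Orantin recursion \cite{EO} attaches forms $\omega_{g,n}$ to a spectral curve. Norbury and Scott \cite{NS} conjectured that, for the mirror curve of $\bP^1$, these forms generate the stationary Gromov-Witten invariants. This was proved in \cite{DOSS}, and the equivariant version in \cite{FLZ}. Yu and Zong \cite{YZ} proved that the same forms compute the open invariants of $(\bP^1,\RP^1)$, defined by the fixed locus formula of \cite{BNPT}. Lan, Yu and Zong \cite{LYZ} extended this to footballs. In all these results the target has dimension one and the domain is orientable.

\subsubsection{Non-orientable domains}
A map from a bordered Riemann surface to $(\bP^N,\RP^N)$ doubles to a real map whose domain is separated by its real locus. The other real curves have non-orientable quotients, and they cannot be ignored. The real Gromov-Witten invariants of Georgieva and Zinger \cite{GZ18}, defined in every genus when $N$ is odd, are obtained by gluing together the moduli spaces of all topological types. Their localization formula was proposed in \cite{DFM,W} and proved in \cite{GZ19}. Real target curves have been studied by TQFT and Hurwitz theoretic methods \cite{GI,Gu}.

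It is therefore natural to ask for an open mirror theorem covering every topological type of domain and every odd $N$. We prove such a theorem.

\subsubsection{Sources of the method}
The resummation in Section \ref{sec:Agraph} adapts Givental's argument \cite{G01a,G01b} to graphs with an involution. Summing disk factors by the residue theorem is an idea from \cite{PSW}. That a real structure is mirror to an involution reversing the superpotential is known in physics \cite{BH}. Half-integer genera occur in the recursion for $\beta$-ensembles \cite{CE}. The comparison of two graph sums follows \cite{DOSS,FLZ,YZ}. The new ingredients of the B-model are the quotient curve and the two crosscap forms \eqref{eq:crossforms}.

\subsection{Statement of the main results}\label{sec:statement}
Let $q,\sv>0$ and $s=\ii\,q^{1/2}$. The mirror curve of $\bP^1$ is
\[
x=Y+\frac qY-\sv\log\frac{Y}{\sqrt q},\qquad y=\log Y,\qquad B=\frac{dY\,dY'}{(Y-Y')^2}.
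\]
Denote its Chekhov-Eynard-Orantin forms by $\omega^0_{g,n}$, and set $\omega^0_{g,n}=0$ for $g\notin\bZ$.

The involution $\iota(Y)=-q/Y$ reverses $dx$ and $dy$. The quotient curve has the coordinate $p=Y-q/Y$, in which
\[
dx=(p-\sv)\,dy,\qquad dy=\frac{dp}{\sqrt{p^2+4q}}.
\]
Fix parameters $c_1,c_2$. Let $\omega^1_{g,n}$, $g\in\frac12\bZ_{\ge0}$, be the forms produced by the recursion \eqref{eq:TR} at the single branch point $p=\sv$, starting from
\begin{equation}\label{eq:initial}
\omega^1_{0,2}=\frac{dp\,dp'}{(p-p')^2},\qquad
\omega^1_{\frac12,1}=c_1\frac{s\,dp}{p^2+4q}+\frac{c_2}2\Big(\frac{p\,dp}{p^2+4q}-\frac{dp}{\sv}\Big).
\end{equation}
For an integer $\mu\ne0$, let $\oint_\mu$ be the integral over a counterclockwise circle $|Y|=r$, with $r$ large if $\mu>0$ and small if $\mu<0$. For $\ep\in\{0,1\}$ put
\[
W^\ep_{g,n}=\sum_{\mu_1,\dots,\mu_n\neq0}\ \prod_{l=1}^n\frac{X_l^{\mu_l}}{2\pi\ii\,\mu_l}\oint_{\mu_1}\!\cdots\oint_{\mu_n}e^{\sum_l\mu_lx(Y_l)/\sv}\,\omega^\ep_{g,n}.
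\]
For $(g,n)=(0,2)$ the radii are chosen to avoid the poles. For $(g,n)=(0,1)$ the form is replaced by $\sv\,dy/\mu_1$.

In Section \ref{sec:open} we define A-model potentials $F^\ep_{g,n}$ by integration over the fixed locus. The series $F^0_{g,n}$ is the one in \cite{YZ}. For $(c_1,c_2)=(0,-1)$, the series $F^1_{g,n}$ counts all surfaces, orientable or not, with $n$ boundary circles and Euler characteristic $2-2g-n$.

\begin{theorem}[see Theorem \ref{thm:line}]\label{thm:A}
For $\ep\in\{0,1\}$, $g\in\frac12\bZ_{\ge0}$, $n\ge1$ and all $c_1,c_2$,
\[
F^\ep_{g,n}(X_1,\dots,X_n)=W^\ep_{g,n}(X_1,\dots,X_n).
\]
The identity extends to arbitrary descendant insertions, which correspond to integrals over Hankel contours.
\end{theorem}

The case $\ep=0$ is \cite[Theorems 1.1 and 1.2]{YZ}, with a different choice of contours. The two cases together compute each topological type separately. By \eqref{eq:orientable}, the non-orientable surface with $2g$ crosscaps and $n$ boundary circles contributes
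\[
W^1_{g,n}\big|_{(c_1,c_2)=(0,-1)}-\frac12\sum_{X'_l\in\{X_l,\,-1/X_l\}}W^0_{g,n}(X_1',\dots,X_n').
\]

For $\bP^{2m-1}$ we build a spectral curve from the Landau-Ginzburg mirror and its involution in Section \ref{sec:B}. Each descendant or boundary insertion $f$ defines an oscillatory integral $\cI_f$ of the resulting forms.

\begin{theorem}[= Theorem \ref{thm:general}]\label{thm:B}
Let $m\ge1$, $\ep\in\{0,1\}$, $g\in\frac12\bZ_{\ge0}$, $n\geq 1$ and $2g-2+n>0$. The open descendant invariants of $(\bP^{2m-1},\RP^{2m-1})$ satisfy
\[
\la f_1,\dots,f_n\ra^\ep_g=(\cI_{f_1}\otimes\dots\otimes\cI_{f_n})(\omega^\ep_{g,n}).
\]
\end{theorem}

The unstable cases are given by \eqref{eq:unstable} and Proposition \ref{prop:cross}.

\begin{theorem}[see Theorem \ref{thm:real}]\label{thm:C}
For $(c_1,c_2)=(1,0)$, the forms $\omega^1_{g,n}$ and $\omega^0_{g,n}$ compute the genus $2g-1$ real descendant invariants of $\bP^{2m-1}$ with $n$ conjugate pairs of marked points. This holds equivariantly, and also when all equivariant parameters are zero.
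\end{theorem}

Two limitations should be noted. As in \cite{YZ}, the invariants of a fixed topological type are defined by the fixed locus formula, and we claim no other meaning for them. The invariants in Theorem \ref{thm:C}, in contrast, are symplectic invariants. Also, the spectral curve is global only for $m=1$; for $m>1$ it is a union of formal disks.

\subsection{Overview of the paper}
Section \ref{sec:closed} recalls the closed theory. Section \ref{sec:open} defines the open invariants and rewrites them as a sum over stable graphs. Section \ref{sec:B} constructs the B-model. Section \ref{sec:MS} proves Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:real} proves Theorem \ref{thm:C}.

\section{Equivariant closed Gromov-Witten theory of $\bP^{2m-1}$}\label{sec:closed}

\subsection{Equivariant cohomology and the involution}
Put $N=2m-1$ and $I=\{\pm1,\dots,\pm m\}$. Give $\bP^N$ homogeneous coordinates $Z_j$, $j\in I$, and the conjugation $Z_j\mapsto\bar Z_{-j}$. It commutes with the torus $T=(S^1)^m$ acting on $Z_j$ and $Z_{-j}$ by opposite characters. The hyperplane class $H$ restricts to $a_i$ at the $i$-th fixed point, where $a_{-i}=-a_i$. For $m=1$ we put $\sv=2a_1$. In analytic statements the $a_i$ are generic numbers.

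Let $\bK$ be an algebraic closure of $\bC(a_1,\dots,a_m)$. Let $\cH=\bK[H]/\prod_{j\in I}(H-a_j)$, with Poincar\'e pairing $(\cdot,\cdot)$. Put
\[
\phi^i=\prod_{j\ne i}(H-a_j),\qquad e_i=\prod_{j\ne i}(a_i-a_j),\qquad \phi_i=\phi^i/e_i .
\]
Then $(\phi^i,\phi_j)=\delta_{ij}$. We call $(\phi^i,\gamma)$ the $i$-th component of $\gamma$.

Let $\tau$ be the $\bK$-algebra involution $H\mapsto-H$. Since $N$ is odd,
\[
\tau\phi_i=\phi_{-i},\qquad \tau\phi^i=-\phi^{-i},\qquad(\tau\gamma,\gamma')=-(\gamma,\tau\gamma').
\]
An \emph{insertion} is a sum of functions $\gamma/(w-z)$ with $\gamma\in\cH$, where $z$ stands for a $\psi$-class. Polynomial insertions are recovered by expanding in $1/w$. Define
\[
(\theta f)(z)=-\tau f(-z),\qquad\text{so that}\qquad\theta\frac{\gamma}{w-z}=\frac{\tau\gamma}{-w-z}.
\]

\subsection{Localization}
Let $\Lambda^\vee_h(u)=\sum_k(-1)^k\lambda_ku^{h-k}$. The weight of a vertex of genus $h$ and color $i\in I$ is
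\[
\sV^i_h(f_1,\dots,f_n)=\frac1{e_i}\int_{\Mbar_{h,n}}\prod_{j\ne i}\Lambda_h^\vee(a_i-a_j)\prod_{l=1}^n(\phi^i,f_l(\psi_l)),
\]
with the conventions
\[
\int_{\Mbar_{0,1}}\frac1{w-\psi}=w,\qquad\int_{\Mbar_{0,2}}\frac1{(w-\psi_1)(w'-\psi_2)}=\frac1{w+w'}.
\]
The weight of an edge is the symmetric tensor
\[
P=\sum_{i\ne j}\sum_{d\ge1}\frac{(-q)^d}{d\,(d!)^2w^{2d}\prod_{k\ne i,j}\prod_{r=0}^d(a_i-a_k-rw)}\ \frac{\phi^i}{w-z}\otimes\frac{\phi^j}{-w-z'},
\]
where $w=(a_i-a_j)/d$ in each term. By \cite{GP}, the closed descendant invariants of $\bP^N$ are sums over connected graphs of the contractions of these tensors.

\begin{lma}\label{lma:theta}
We have $\sV^{-i}_h(\theta f_1,\dots,\theta f_n)=\sV^i_h(f_1,\dots,f_n)$ and $(\theta\otimes\theta)P=P$.
\end{lma}
\begin{proof}
In the first integral, multiply every class of complex degree $k$ by $(-1)^k$. This costs $(-1)^{3h-3+n}$. The remaining signs are $-1$ from $e_{-i}$, $(-1)^{Nh}$ from the Hodge classes and $(-1)^n$ from $\theta$. Their product is $1$. The two unstable cases are immediate. In $P$, the scalar coefficient has even degree in $a$, so it is unchanged by $(i,j)\mapsto(-i,-j)$.
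\end{proof}

\subsection{The $S$-operator and the $R$-matrix}
Define $S(w)$ by
\[
(\gamma',S(w)\gamma)=(\gamma',\gamma)+\sum_{d>0}q^d\Big\langle\gamma',\frac\gamma{w-\psi}\Big\rangle_{0,2,d}.
\]
Let $\la\cdots\ra^0_0$ be the closed genus zero graph sum. We use the following results of Givental \cite{G96,G01a}. Quantum multiplication $H\star$ is self-adjoint, and
\begin{gather}
(H^l,S(w)\phi^i)=\sum_{k\ge0}\frac{q^k(a_i+kw)^l}{\prod_{j\in I}\prod_{r=1}^k(a_i-a_j+rw)}\qquad(0\le l\le N),\label{eq:J}\\
wq\partial_q\big(q^{a_i/w}S(w)\phi^i\big)=H\star\big(q^{a_i/w}S(w)\phi^i\big),\label{eq:QDE}\\
\la\tfrac{\gamma}{w-z}\ra^0_0=w\,(1,S(w)\gamma),\qquad
\la\tfrac{\gamma}{w-z},\tfrac{\gamma'}{w'-z}\ra^0_0=\frac{(S(w)\gamma,S(w')\gamma')}{w+w'}.\label{eq:V}
\end{gather}
Moreover $(S(w)\gamma,S(-w)\gamma')=(\gamma,\gamma')$. From \eqref{eq:J} we get $\tau S(w)=S(-w)\tau$.

For $f=\gamma/(w-z)$ put $\hat f=S(w)\gamma/(w-z)$, and extend linearly. Then $\widehat{\theta f}=\theta\hat f$.

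Let $H_i=a_i+O(q)$ be the roots of $\prod_j(H-a_j)=q$. Define $\bar u_i\in q\bK[[q]]$ by $q\partial_q\bar u_i=H_i-a_i$. Put
\begin{equation}\label{eq:R}
\begin{gathered}
G_i(z)=\exp\sum_{j\ne i}\sum_{k\ge1}\frac{B_{2k}}{2k(2k-1)}\Big(\frac z{a_i-a_j}\Big)^{2k-1},\\
R_i(z)=e_i^{-1/2}\,G_i(z)\,e^{\bar u_i/z}S(-z)\phi^i,\qquad y_i=(R_i(0),1).
\end{gathered}
\end{equation}
Here $B_{2k}$ are the Bernoulli numbers, and each coefficient of $q$ is expanded at $z=0$. No negative powers of $z$ occur in $R_i$ \cite{G01b}; Lemma \ref{lma:periods} proves this again from \eqref{eq:J}.

\section{Equivariant open Gromov-Witten theory via integration over the fixed locus}\label{sec:open}

\subsection{Disks and crosscaps}
For $i\in I$ and $d\ge1$ put $w=w_{i,d}=2a_i/d$ and
\[
\sn_{i,d}=d\cdot d!\,w^d\prod_{j\ne\pm i}\ \prod_{0\le r<d/2}(a_i-a_j-rw)\times
\begin{cases}1,&d\text{ odd},\\ \prod_{0<j\ne|i|}a_j,&d\text{ even}.\end{cases}
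\]
A disk of degree $d$ centered at the $i$-th fixed point is represented by the insertion
\[
b_{i,d}=\sgn(i)\,\frac{q^{d/2}}{\sn_{i,d}}\,\frac{\phi^i}{w_{i,d}-z}.
\]
The sign is an orientation convention, which for $m=1$ is that of \cite{YZ}. We have $\theta b_{i,d}=(-1)^db_{-i,d}$. Hence the two insertions
\[
\ell_\nu=\sum_{i\in I}\ \sum_{d\equiv\nu\bmod2}\big(\sgn(i)\ii\,\big)^d\,b_{i,d},\qquad\nu=1,2,
\]
are $\theta$-invariant.

From now on $\ep=0$ denotes the oriented theory and $\ep=1$ the unoriented theory. Put
\[
I^0=I,\qquad I^1=\{1,\dots,m\},\qquad\Pi=1+\ep\theta,\qquad\ell=c_1\ell_1+c_2\ell_2 .
\]
When $\ep=0$ we always take $c_1=c_2=0$.

\begin{defn}\label{def:A}
Let $g\in\frac12\bZ_{\ge0}$ and $n\ge1$. Consider connected graphs $\Gamma$ with $n$ labeled leaves and any number $k$ of unlabeled \emph{crosscap leaves}. Each vertex $v$ has a genus $h_v\ge0$ and a color $i_v\in I^\ep$, and
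\[
g=b_1(\Gamma)+\sum_vh_v+k/2 .
\]
Place $\sV^{i_v}_{h_v}$ at $v$, $(1\otimes\Pi)P$ on each edge, $\Pi f_l$ on the $l$-th leaf, and $\ell$ on each crosscap leaf. Then $\la f_1,\dots,f_n\ra^\ep_g$ is the sum over $\Gamma$ of the resulting contraction, divided by $|\Aut\Gamma|$.
\end{defn}

Each coefficient of a power of $q$ is a finite sum. At a vertex of color $i$, the pole $w$ of any edge, disk or crosscap has the form $(a_i-a_j)/d$. No two such numbers add up to zero, so any $f_l$ may be specialized to a disk insertion. For $m=1$ we write $b_\mu=b_{\sgn\mu,|\mu|}$ and define
\[
F^\ep_{g,n}=\sum_{\mu_1,\dots,\mu_n\ne0}\la b_{\mu_1},\dots,b_{\mu_n}\ra^\ep_g\,X_1^{\mu_1}\cdots X_n^{\mu_n}.
\]
By the divisor equation and the open/descendant correspondence of \cite{YZ}, $F^0_{g,n}$ is their potential at $t^0=0$, $t^1=\log q$. Their parameter $t^0$ only rescales the $X_l$.

\subsection{Topological types}\label{sec:types}
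For $\ep=1$ the graphs describe $T$-fixed real maps, as in \cite{GZ19}. No fixed point of $\bP^N$ is real. So the vertices of the localization graph come in conjugate pairs, and we keep the member with color in $I^1$. Conjugate pairs of edges give the term $P$ if one of them joins two kept vertices, and the term $(1\otimes\theta)P$ otherwise.

The quotient of an invariant edge is either a disk or, if the degree is even, possibly a crosscap. In even degree these two carry opposite weights \cite{W,GZ19}. Thus $(c_1,c_2)=(0,-1)$ counts surfaces whose only boundary circles are the inserted ones. Allowing any number of further boundary circles, with weights $(\pm\ii)^d$, adds $\ell_1+\ell_2$ to $\ell$. This gives $(c_1,c_2)=(1,0)$.

The quotient surface is orientable exactly when $k=0$ and the edges carrying $(1\otimes\theta)P$ form the coboundary of a function from the vertices to $\{\pm1\}$. There are then two such functions. Applying Lemma \ref{lma:theta} at the vertices with value $-1$ shows that
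\begin{equation}\label{eq:orientable}
\text{the orientable part of }\la f_1,\dots,f_n\ra^1_g\text{ is }\tfrac12\la f_1+\theta f_1,\dots,f_n+\theta f_n\ra_g^0 .
\end{equation}
For $g=0$ all graphs are orientable. If $\hat f=v/(w-z)$ and $\hat f'=v'/(w'-z)$, then \eqref{eq:V} gives
\begin{equation}\label{eq:unstable}
\la f\ra_0^\ep=w\,(1,v),\qquad\la f,f'\ra^\ep_0=\frac{(v,v')}{w+w'}+\ep\,\frac{(v,\tau v')}{w-w'}.
\end{equation}

\subsection{The graph sum formula}\label{sec:Agraph}
For $i,j\in I^\ep$ put
\begin{equation}\label{eq:E}
E_{ij}(z,z')=\frac{\delta_{ij}-(R_i(z),R_j(z'))}{z+z'}+\ep\,\frac{(R_i(z),\tau R_j(z'))}{z'-z}.
\end{equation}
This is a power series, by the unitarity of $S$ and the relation $\tau S(-z)\phi^j=-S(z)\phi^{-j}$.

Let $C,L_1,\dots,L_n$ be families of power series in $z$, indexed by $i\in I^\ep$. Define $\cG_g(L_1,\dots,L_n;C)$ as a sum over the graphs of Definition \ref{def:A}, now required to be stable and allowed to carry additional unlabeled \emph{dilaton leaves}. Each graph is divided by its number of automorphisms, and the weights are as follows.
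\begin{enumerate}
\item A vertex of color $i$, genus $h$ and valency $r$ has weight $y_i^{2-2h-r}\int_{\Mbar_{h,r}}$.
\item An edge between colors $i$ and $j$ has weight $E_{ij}(\psi,\psi')$.
\item At a vertex of color $i$, the $l$-th leaf has weight $L_{l,i}(\psi)$, a crosscap leaf has weight $C_i(\psi)$, and a dilaton leaf has weight $\psi\big(y_i-(R_i(\psi),1)\big)$.
\end{enumerate}
For dimension reasons the sum is finite. We write $(R,f)$ for the family $(R_i(z),f(z))$.

\begin{prop}\label{prop:Agraph}
If $2g-2+n>0$, then
\[
\la f_1,\dots,f_n\ra^\ep_g=\cG_g\big((R,\Pi\hat f_1),\dots,(R,\Pi\hat f_n);(R,\hat\ell)\big).
\]
\end{prop}

\begin{proof}
Write $[\,\cdot\,]_+$ for the part of a Laurent expansion at $0$ with no negative powers of $z$ or $z'$.

\emph{Step 1: stabilization.} In a graph of Definition \ref{def:A}, repeatedly delete univalent genus zero vertices, and then suppress the bivalent genus zero vertices. The result is a stable graph. So we may sum over stable graphs, provided that we replace the weights of leaves and edges by sums over trees. We must also attach any number $r$ of leafless trees to each vertex, with a factor $1/r!$. Call the sum of these leafless trees the \emph{tail}.

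In the oriented theory, the components of the tail, of a leaf $f$ and of an edge become
\begin{gather*}
\bt_i=z-\big[z\,(S(-z)\phi^i,1)\big]_+,\qquad \big[(S(-z)\phi^i,\hat f(z))\big]_+,\\
\widetilde P_{ij}=\Big[\frac{e_i\delta_{ij}-(S(-z)\phi^i,S(-z')\phi^j)}{z+z'}\Big]_+ .
\end{gather*}
To see this, evaluate \eqref{eq:V} by localization, with a test insertion $\phi^i/(-z-\psi)$. If the test leaf lies on a vertex of valency at least three, only negative powers of $z$ appear. If it lies on a bivalent vertex, that vertex returns the $i$-th component of the weight on its other half-edge, which is regular at $z=0$. So $[\,\cdot\,]_+$ selects the required trees. The only extra terms come from the one-vertex graphs carrying only test leaves. They equal $-z$ and $-e_i\delta_{ij}/(z+z')$, and they have been subtracted.

\emph{Step 2: unfolding trees.} Let $\ep=1$, and root each tree at an end attached to the stable graph. Suppose that all half-edges at a vertex of the tree, except the one pointing to the root, carry $\theta$-invariant weights. Let $\lambda$ and $\lambda_+$ be the functionals on the remaining half-edge obtained by summing $\sV_0^i$ over $I$ and over $I^1$. Lemma \ref{lma:theta} gives $\lambda=\lambda_+\circ\Pi$. Hence
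\[
(1\otimes\lambda_+)(1\otimes\Pi)P=(1\otimes\lambda)P,
\]
and this weight is again $\theta$-invariant.

By induction, the tail is the oriented tail, and the leaves are the oriented leaves of $\Pi f_l$ and $\ell$. For a tree joining two stable vertices, start the induction at its last edge. The weight $(1\otimes\Pi)P=(\Pi\otimes1)P$ of that edge is invariant in the first factor. So the total edge weight is $(1\otimes\Pi)\widetilde P$, with components
\[
\widetilde P_{ij}(z,z')-\widetilde P_{i,-j}(z,-z')=\widetilde P_{ij}(z,z')+\Big[\frac{(S(-z)\phi^i,\tau S(-z')\phi^j)}{z'-z}\Big]_+ .
\]

\emph{Step 3: the string equation.} At a stable vertex of color $i$, summed over its tails, replace each half-edge weight $F$ by $[e^{u/z}F]_+$ and the tail by $z+[e^{u/z}(\bt_i-z)]_+$. The derivative of the result with respect to $u$ vanishes by the string equation. So we may take $u=\bar u_i$, which is a $q$-adically convergent substitution.

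The vector $\rho_i(z)=e^{\bar u_i/z}S(-z)\phi^i$ is a power series in $z$, and $[e^{u/z}[F]_+]_+=[e^{u/z}F]_+$. Hence the tail becomes $z-z(\rho_i,1)$, and the leaves become $(\rho_i,\Pi\hat f_l)$ and $(\rho_i,\hat\ell)$. The edge becomes
\[
\frac{e_i\delta_{ij}-(\rho_i(z),\rho_j(z'))}{z+z'}+\ep\,\frac{(\rho_i(z),\tau\rho_j(z'))}{z'-z},
\]
because $(e^{u/z+u/z'}-1)/(z+z')$ contains only negative powers.

\emph{Step 4: Hodge classes.} Mumford's formula \cite{M,G01b} expresses $\sV_h^i$ as a sum over stable graphs of color $i$. The vertices have weight $e_i^{h_v-1}\int_{\Mbar}$, and each leaf is multiplied by $G_i(\psi)$. The edges have weight $e_i(1-G_i(\psi)G_i(\psi'))/(\psi+\psi')$, and there are additional leaves of weight $\psi(1-G_i(\psi))$.

Substitute this at every vertex. The tail is now divisible by $z$. So a genus zero vertex with at most two half-edges besides its tails contributes zero, for dimension reasons. Since $G_i\rho_i=\sqrt{e_i}R_i$, the old and new edges add up to $\sqrt{e_i}\sqrt{e_j}E_{ij}$. The leaves become $\sqrt{e_i}(R_i,\Pi\hat f_l)$ and $\sqrt{e_i}(R_i,\hat\ell)$. The tails and the additional leaves add up to
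\[
(1-\sqrt{e_i}\,y_i)\,z+\sqrt{e_i}\,z\big(y_i-(R_i(z),1)\big).
\]
By the dilaton equation, the first summand multiplies a vertex with $r$ other half-edges by $(\sqrt{e_i}\,y_i)^{2-2h-r}$. The powers of $e_i$ cancel, and the weights of $\cG_g$ remain.
\end{proof}

\section{Mirror curve and topological recursion}\label{sec:B}

\subsection{The Landau-Ginzburg mirror}
On the torus $\{\prod_{j\in I}Y_j=q\}$, with $\sum_j\log Y_j=\log q$, consider
\[
W=\sum_{j\in I}(Y_j+a_j\log Y_j),\qquad\Omega=\bigwedge_{j\ne1}\frac{dY_j}{Y_j}.
\]
The $i$-th critical point is $Y_j=H_i-a_j$. It is nondegenerate when $H_i$ is a simple root, and its critical value $u_i$ satisfies $q\partial_qu_i=H_i$. The involution $\iota:Y_j\mapsto-Y_{-j}$ reverses $dW$ and exchanges the critical points $i$ and $-i$. For $m=1$ and $Y=Y_{-1}$, we have $W=x$ and $\Omega=dy$.

We use two kinds of oscillatory integrals of an $N$-form $\eta$. First, $\sL_i(\eta)$ denotes the stationary phase expansion of
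\[
(2\pi z)^{-N/2}\int e^{(u_i-W)/z}\eta
\]
at the $i$-th critical point. It is a power series in $z$. Second, put
\[
\oint_{i,w}\eta=\frac1{(2\pi\ii)^N}\int e^{W/w}\eta .
\]
Here each $Y_j/w$ with $j\ne i$ runs over a Hankel contour, which starts at $-\infty$, goes counterclockwise around a large disk, and returns. The cycle is oriented so that $\Omega$ becomes $\prod_{j\ne i}dY_j/Y_j$. Put
\[
\kappa_i(w)=\frac{q^{a_i/w}\,\phi^i}{\prod_{j\ne i}w^{(a_i-a_j)/w}\,\Gamma\big(1+\frac{a_i-a_j}w\big)}.
\]

\begin{lma}\label{lma:periods}
For $0\le l\le N$, and with the sign of $\sL_i$ matched to that of $\sqrt{e_i}$,
\begin{align*}
(H^l,S(w)\kappa_i(w))&=(wq\partial_q)^l\oint_{i,w}\Omega,\\
(H^l,R_i(z))&=(H_i-zq\partial_q)^l\,\sL_i(\Omega).
\end{align*}
\end{lma}
\begin{proof}
By \eqref{eq:J} it suffices to treat $l=0$. With $\chi_j=a_i-a_j$ we have
\[
W=a_i\log q+\sum_{j\ne i}(Y_j-\chi_j\log Y_j)+q\prod_{j\ne i}Y_j^{-1}.
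\]
Expand the exponential of the last term in powers of $q$. The first identity follows from \eqref{eq:J} and Hankel's formula for $1/\Gamma$.

Stationary phase expansions may also be differentiated in a parameter, so the same expansion applies to $e^{-\bar u_i/z}\sL_i(\Omega)$. Its coefficients are algebraic in the $\chi_j$, and we may compute them with $\chi_j>0$. Now
\[
\int_0^\infty e^{-Y/z}Y^{\chi/z-k}\frac{dY}Y=\frac{z^{\chi/z}\Gamma(\chi/z)}{\prod_{r=1}^k(\chi-rz)}.
\]
Stirling's series gives $e^{-\bar u_i/z}\sL_i(\Omega)=e_i^{-1/2}G_i(z)\,(1,S(-z)\phi^i)$, as required.
\end{proof}

By the reflection formula for $\Gamma$, disk insertions are special values of these classes:
\begin{equation}\label{eq:disk}
b_{i,d}=\frac{\sgn(i)}d\prod_{0<j\ne|i|}\frac{\pi}{w\,\mathrm{cs}_d(\pi a_j/w)}\cdot\frac{\kappa_i(w)}{w-z}\,\bigg|_{w=w_{i,d}},
\end{equation}
where $\mathrm{cs}_d=\cos$ for odd $d$ and $\mathrm{cs}_d=\sin$ for even $d$.

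\subsection{The crosscap forms}
Let $\sigma_1=\ii/2$ and $\sigma_2=-1/(2a_1\cdots a_m)$. For any $j\in I$ put
\begin{equation}\label{eq:crossforms}
\Omega_1=\frac{2\sigma_1q^{1/2}}{Y_j+Y_{-j}}\,\Omega,\qquad
\Omega_2=\frac{\sigma_2\,q}{Y_j}\Big(1-\frac{2a_j}{Y_j+Y_{-j}}\Big)\Omega .
\end{equation}
Their polar divisor contains the fixed locus of $\iota$. It misses the critical points, where $Y_j+Y_{-j}=2H_i$. In $\oint_{i,w}$ we take $j=i$, so that it also misses the cycle. Put
\[
\Omega^\times=c_1\Omega_1+c_2\Omega_2,\qquad\sigma=c_1\sigma_1q^{1/2}+c_2\sigma_2q .
\]

\begin{lma}\label{lma:BODE}
We have
\[
wq\partial_q\oint_{i,w}\Omega^\times=\sigma\oint_{i,w}\Omega,\qquad(H_i-zq\partial_q)\,\sL_i(\Omega^\times)=\sigma\,\sL_i(\Omega).
\]
\end{lma}
\begin{proof}
Let $\xi=\sum_kt_kY_k\partial_{Y_k}$, with constants $t_k$ adding up to $1$. It lifts $q\partial_q$ and preserves $\Omega$. So for both kinds of integral, with $w=-z$ in the stationary phase case, $wq\partial_q$ replaces $F\Omega$ by $(F\,\xi W+w\,\xi F)\Omega$.

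The field $\xi=\frac12(Y_j\partial_{Y_j}+Y_{-j}\partial_{Y_{-j}})$ has $\xi W=\frac12(Y_j+Y_{-j})$. It kills both
\[
\frac{2q^{1/2}}{Y_j+Y_{-j}}\qquad\text{and}\qquad\frac{2a_jq}{Y_j(Y_j+Y_{-j})},
\]
so these functions are sent to $q^{1/2}$ and $a_jq/Y_j$. The field $\xi=Y_j\partial_{Y_j}$ has $\xi W=Y_j+a_j$ and kills $q/Y_j$. So $q/Y_j$ is sent to $q+a_jq/Y_j$. Hence $\Omega_\nu$ is sent to $\sigma_\nu q^{\nu/2}\Omega$.
\end{proof}

\subsection{Chekhov-Eynard-Orantin topological recursion}
For $i\in I^\ep$ let $U_i$ be a formal disk with coordinate $\zeta$, and put $x=u_i+\zeta^2/2$. Call a form $F(\zeta^2)d\zeta$ \emph{even}. For one-forms on $U_i$ define
\[
\sL_i(\zeta^{2k}d\zeta)=(2k-1)!!\,z^k,\qquad\sL_i(\zeta^{2k+1}d\zeta)=0,\qquad\sD\eta=d(\eta/dx).
\]
Here $k\in\bZ$, and the double factorial is extended by $(2k+1)!!=(2k+1)(2k-1)!!$. Then $\sL_i\circ\sD=z^{-1}\sL_i$, and $\sL_i$ is injective on even forms. On holomorphic forms it is the one-dimensional stationary phase expansion.

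For $\gamma\in\cH$, let $\varpi_\gamma$ be the even form on $\bigsqcup_iU_i$ with $\sL_i(\varpi_\gamma)=(R_i(z),\gamma)$. The spectral curve consists of the following data:
\begin{itemize}
\item $dy=\varpi_1$;
\item the even form $\omega_{\frac12,1}$ with $\sL_i(\omega_{\frac12,1})=\sL_i(\Omega^\times)$;
\item $\omega_{0,2}=\delta_{ij}\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}+\beta_{ij}$ on $U_i\times U_j$, where $\beta_{ij}$ is even in each variable and $(\sL_i\otimes\sL_j)\beta_{ij}=E_{ij}$.
\end{itemize}
By Lemma \ref{lma:periods}, these data are determined by the oscillatory integrals of $\Omega$ and $\Omega^\times$.

Put $\omega_{0,1}=0$. For $g\in\frac12\bZ_{\ge0}$ and $2g-2+n>0$, define $\omega_{g,n}=\omega^\ep_{g,n}$ by
\begin{multline}\label{eq:TR}
\omega_{g,n}(\zeta_0,J)=\sum_{i\in I^\ep}\Res_{\zeta=0\in U_i}\frac{\int_\zeta^{-\zeta}\omega_{0,2}(\zeta_0,\cdot)}{2(y(\zeta)-y(-\zeta))\,dx}\Big(\omega_{g-1,n+1}(\zeta,-\zeta,J)\\
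+\sum_{g_1+g_2=g}\ \sum_{J_1\sqcup J_2=J}\omega_{g_1,|J_1|+1}(\zeta,J_1)\,\omega_{g_2,|J_2|+1}(-\zeta,J_2)\Big).
\end{multline}
This is the usual recursion, except that $g_1$ and $g_2$ range over $\frac12\bZ_{\geq 0}$.

Let $\Theta_i(z)=\sL_i(\omega_{0,2}(\zeta_0,\cdot))$, where the form is expanded for $|\zeta|\ll|\zeta_0|$. This is a power series in $z$ whose coefficients are one-forms in $\zeta_0$.

\begin{prop}\label{prop:Bgraph}
If $2g-2+n>0$, then $\omega_{g,n}=\cG_g(\Theta,\dots,\Theta;\sL(\omega_{\frac12,1}))$. The same formula holds for any holomorphic data $dy$, $\omega_{\frac12,1}$, $\beta_{ij}$, not necessarily even, which have the same images under $\sL$.
\end{prop}
\begin{proof}
Let $\omega^\circ_{h,n}$ be the forms obtained when $\omega_{\frac12,1}$ is replaced by $0$. For them the statement is the graph sum formula of \cite{E} and \cite[Theorem 3.7]{DOSS}, written in the coordinate with $x=u_i+\zeta^2/2$.

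Consider the functional $\mathsf C(\eta)=\sum_i\Res_{\zeta=0}\big(\int_0^\zeta\omega_{\frac12,1}\big)\eta$. Applied to $\omega_{0,2}(\zeta_0,\zeta)$ in the variable $\zeta_0$, it gives $\omega_{\frac12,1}(\zeta)$. Apply $\mathsf C^{\otimes k}/k!$ to $k$ of the variables $J$ in the recursion for $\omega^\circ$, and sum over $k$. This shows that the forms
\[
\sum_{h+k/2=g}\frac1{k!}\,\mathsf C^{\otimes k}(\omega^\circ_{h,n+k})
\]
satisfy \eqref{eq:TR}, with the same initial data as $\omega_{g,n}$. So they equal $\omega_{g,n}$. Finally, $\mathsf C(\Theta_i)=\sL_i(\omega_{\frac12,1})$.
\end{proof}

\subsection{Oscillatory integrals of the recursion forms}
Consider the forms $\sD^{k+1}\varpi_{H^l}$ with $k\ge0$ and $0\le l\le N$, subject to $k\equiv l\bmod 2$ when $\ep=1$. On $U_i$ such a form has leading term $\pm(2k+1)!!\,y_iH_i^l\,\zeta^{-2k-2}d\zeta$. The $H_i$ are distinct and $H_{-i}=-H_i$, so these forms are linearly independent by the Vandermonde determinant.

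For $f=\gamma/(w-z)$, define a functional on their span by
\begin{equation}\label{eq:I}
\cI_f(\sD^{k+1}\varpi_{H^l})=(-w)^{-k-1}(H^l,S(w)\gamma).
\end{equation}
For $\gamma=\kappa_i(w)$ the right side equals $(-w)^{-k-1}(wq\partial_q)^l\oint_{i,w}\Omega$. Thus $\cI_f$ is an oscillatory integral of the mirror, extended by integration by parts. The classes $\kappa_i(w)$ form a basis for generic $w$, and by \eqref{eq:disk} they also cover the disk insertions.

\section{Mirror symmetry}\label{sec:MS}

\subsection{Identification of crosscap leaves}

\begin{lma}\label{lma:AODE}
We have $(H\star{}-zq\partial_q)\,\hat\ell(z)=\sigma\cdot1$.
\end{lma}
\begin{proof}
Fix $\nu\in\{1,2\}$ and write $\hat\ell_\nu=\sum_{i,d}v_{i,d}/(w_{i,d}-z)$. Since $a_i/w_{i,d}=d/2$, equation \eqref{eq:QDE} gives $H\star v_{i,d}=w_{i,d}\,q\partial_qv_{i,d}$. Therefore
\[
(H\star{}-zq\partial_q)\,\hat\ell_\nu=q\partial_q\sum_{i,d}v_{i,d}.
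\]
To compute the sum, put
\[
\Phi_e(w)=\prod_{j\in I}\ \prod_{0\le r<e/2}\big((\tfrac e2-r)w-a_j\big)^{-1},\qquad e\ge1 .
\]
The poles of $\Phi_e$ are simple. They are the points $w_{i,d}$ with $d\le e$ and $d\equiv e\bmod2$. Evaluating the factors with $j=\pm i$ gives
\[
\Res_{w=w_{i,d}}\Phi_d=\frac{2}{\sn_{i,d}}\times\begin{cases}(-1)^{(d-1)/2},&d\text{ odd},\\ (-1)^{d/2-1}\sgn(i)\,a_1\cdots a_m,&d\text{ even}.\end{cases}
\]
In both cases $v_{i,d}=\sigma_\nu q^{d/2}\big(\Res_{w_{i,d}}\Phi_d\big)S(w_{i,d})\phi^i$. At $w=w_{i,d}$, the $k$-th term of \eqref{eq:J} equals $q^k(ew/2)^l\,\Phi_e/\Phi_d$ with $e=d+2k$. So for $0\le l\le N$,
\[
\sum_{i,d}(H^l,v_{i,d})=\sigma_\nu\sum_{e\equiv\nu\bmod 2}q^{e/2}\sum_{w_0\in\bC}\Res_{w=w_0}\big(\tfrac{ew}2\big)^l\Phi_e(w).
\]
At infinity $\Phi_e$ vanishes to order $2m\lceil e/2\rceil$. Hence the sum of residues is zero unless $e=\nu$ and $l=N$, in which case it is $2/\nu$. Since $(H^l,1)=\delta_{l,N}$, we get $\sum v_{i,d}=\frac2\nu\sigma_\nu q^{\nu/2}\cdot1$. Now apply $q\partial_q$.
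\end{proof}

\begin{prop}\label{prop:cross}
We have $(R_i,\hat\ell)=\sL_i(\Omega^\times)$. Moreover, the invariants with $(g,n)=(\frac12,1)$ are
\[
\la\tfrac{\kappa_i(w)}{w-z}\ra^1_{1/2}=\oint_{i,w}\Omega^\times .
\]
\end{prop}
\begin{proof}
By \eqref{eq:QDE} and \eqref{eq:R}, $(H_i-zq\partial_q)R_i=H\star R_i$. Lemmas \ref{lma:AODE} and \ref{lma:periods} then give
\[
(H_i-zq\partial_q)(R_i,\hat\ell)=\sigma\,(R_i,1)=\sigma\,\sL_i(\Omega).
\]
By Lemma \ref{lma:BODE}, $\sL_i(\Omega^\times)$ solves the same equation. Since $H_i$ is invertible, the equation has only one solution in power series in $z$. This proves the first claim.

Let $f=\kappa_i(w)/(w-z)$ and $v=S(w)\kappa_i(w)$. The graphs contributing to $\la f\ra^1_{1/2}$ are trees with one crosscap leaf. Root them at $f$ and apply Step 2 of Proposition \ref{prop:Agraph}. With \eqref{eq:V}, this gives
\[
\la f\ra^1_{1/2}=\la f,\ell\ra^0_0=(v,\hat\ell(-w)).
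\]
By \eqref{eq:QDE} and Lemma \ref{lma:AODE}, $wq\partial_q$ sends this to $\sigma\,(v,1)=\sigma\oint_{i,w}\Omega$. By Lemma \ref{lma:BODE} it sends $\oint_{i,w}\Omega^\times$ to the same series. Both lie in $q^{a_i/w}\bC[[q^{1/2}]]$, where $q\partial_q$ is injective for generic $w$. So they agree for generic $w$, and at $w=w_{i,d}$ by continuity.
\end{proof}

\subsection{Identification of ordinary leaves}

\begin{prop}\label{prop:leaves}
We have
\begin{equation}\label{eq:Theta}
\Theta_i(z)=-\sum_{k\ge0}z^k\,\sD^{k+1}\varpi_{(-1)^kR_i(z)+\ep\tau R_i(z)} .
\end{equation}
The coefficients of $\Theta_i$ lie in the domain of $\cI_f$, and $\cI_f(\Theta_i)=(R_i,\Pi\hat f)$.
\end{prop}
\begin{proof}
Both sides of \eqref{eq:Theta} are even. So it suffices to compare their images under each $\sL_j$, written in a variable $z'$ and expanded in powers of $z$. The singular part of $\omega_{0,2}$ contributes $\delta_{ij}\sum_kz^k(-\sD)^{k+1}d\zeta_0$ to $\Theta_i$. Hence the left side gives $E_{ij}-\delta_{ij}/(z+z')$. The right side gives
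\[
-\frac{(R_i(z),R_j(z'))}{z'+z}-\ep\,\frac{(\tau R_i(z),R_j(z'))}{z'-z}.
\]
These agree by \eqref{eq:E}.

The vector $(-1)^kR_i+\tau R_i$ is a combination of the $H^l$ with $l\equiv k\bmod 2$, so $\cI_f$ applies. With $\hat f=v/(w-z)$, formula \eqref{eq:I} gives
\[
\cI_f(\Theta_i)=\frac{(R_i,v)}{w-z}+\ep\,\frac{(\tau R_i,v)}{w+z}=(R_i,\hat f+\ep\theta\hat f).\qedhere
\]
\end{proof}

\subsection{All genus mirror symmetry}

\begin{theorem}\label{thm:general}
For all $m\ge1$, $\ep\in\{0,1\}$, $n\geq1$ and $2g-2+n>0$,
\[
\la f_1,\dots,f_n\ra^\ep_g=(\cI_{f_1}\otimes\dots\otimes\cI_{f_n})(\omega^\ep_{g,n}).
\]
\end{theorem}
\begin{proof}
Apply $\cI_{f_1}\otimes\dots\otimes\cI_{f_n}$ to the graph sum of Proposition \ref{prop:Bgraph}. By Proposition \ref{prop:leaves} the labeled leaves become $(R,\Pi\hat f_l)$. By Proposition \ref{prop:cross} the crosscap leaves are $(R,\hat\ell)$. The result is the graph sum of Proposition \ref{prop:Agraph}.
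\end{proof}

\subsection{The global curve for the projective line}
Let $m=1$ and $q,\sv>0$. In this subsection $\omega^\ep_{g,n}$ denotes the rational forms of Section \ref{sec:statement}, pulled back to the $Y$-line.

\begin{theorem}\label{thm:line}
Let $i_l=\pm1$, $i_lw_l>0$ and $f_l=\kappa_{i_l}(w_l)/(w_l-z)$. Then $\la f_1\ra_0^\ep=w_1\oint_{i_1,w_1}dy$, and for all other $(g,n)$ with $n\geq1$,
\[
\la f_1,\dots,f_n\ra^\ep_g=\oint_{i_1,w_1}\!\cdots\oint_{i_n,w_n}\omega^\ep_{g,n}.
\]
For $(g,n)=(0,2)$ the contours are nested so as to avoid the poles. In particular, $F^\ep_{g,n}=W^\ep_{g,n}$.
\end{theorem}

\begin{proof}
Put $\eta_1=dy$ and $\eta_H=(q/Y+\sv/2)\,dy$, and extend linearly to $\eta_\gamma$. Since $q\partial_qx=q/Y+\sv/2$, Lemma \ref{lma:periods} says that
\[
\sL_i(\eta_\gamma)=(R_i,\gamma),\qquad\oint_{i,w}\eta_\gamma=(\gamma,S(w)\kappa_i(w)).
\]
We have $\iota^*\eta_1=-\eta_1$, $\iota^*\eta_H=\eta_H+dx$ and $\iota^*\sD=-\sD\iota^*$. Hence $\iota^*\sD\eta_\gamma=\sD\eta_{\tau\gamma}$.

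\emph{The initial data.} Since $p-p'=(Y-Y')(Y-\iota Y')/Y$, we have $\omega^\ep_{0,2}=B+\ep B^\iota$, where $B^\iota=(1\otimes\iota^*)B$. Direct differentiation gives
\[
\Big(\frac d{dx}+\frac d{dx'}\Big)\log(Y-Y')=-\frac{q/Y+q/Y'+\sv}{(p-\sv)(p'-\sv)}.
\]
Apply $d\otimes d$, and then $1\otimes\iota^*$:
\begin{equation}\label{eq:Rauch}
\begin{aligned}
(\sD\otimes1+1\otimes\sD)B&=-\sD\eta_1\otimes\sD\eta_H-\sD\eta_H\otimes\sD\eta_1,\\
(\sD\otimes1-1\otimes\sD)B^\iota&=\phantom{-}\sD\eta_1\otimes\sD\eta_H-\sD\eta_H\otimes\sD\eta_1 .
\end{aligned}
\end{equation}
The first operator sends $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ to $-\sD d\zeta\otimes\sD d\zeta'$. Subtract this identity when $i=j$, and apply $\sL_i\otimes\sL_j$. The bases $(1,H)$ and $(H,1)$ are dual, so the regular parts of $B$ and $B^\iota$ have the two terms of \eqref{eq:E} as their transforms.

Next, $dp=(Y+q/Y)\,dy$ and $p^2+4q=(Y+q/Y)^2$. So the form $\omega^1_{\frac12,1}$ of \eqref{eq:initial} equals $\Omega^\times\pm c_2\,dx/(2\sv)$, the sign being that of $j$ in \eqref{eq:crossforms}. Both $\sL_i$ and $\oint_{i,w}$ annihilate $dx$. Thus Proposition \ref{prop:Bgraph} applies to the global curve.

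\emph{The stable cases.} On the global curve, \eqref{eq:Theta} holds with $\eta$ in place of $\varpi$. Indeed, the coefficients on both sides are rational forms with poles only at the zeros of $dx$, and they are $\iota$-invariant when $\ep=1$. They have the same polar parts on each $U_i$, because $\sD^{k+1}(\eta_\gamma-\varpi_\gamma)$ is holomorphic there. Their difference is therefore a holomorphic form on $\bP^1$, hence zero.

Integration by parts shows that $\oint_{i,w}$ takes the values \eqref{eq:I} on the forms $\sD^{k+1}\eta_{H^l}$. The proof of Theorem \ref{thm:general} now gives the claim.

\emph{The unstable cases.} The case $(0,1)$ is \eqref{eq:unstable}, and the case $(\frac12,1)$ is Proposition \ref{prop:cross}. For $(0,2)$, integrate \eqref{eq:Rauch} in both variables. With $v_l=S(w_l)\kappa_{i_l}(w_l)$, integration by parts gives
\[
\oint\!\!\oint B=\frac{(v_1,v_2)}{w_1+w_2},\qquad\oint\!\!\oint B^\iota=\frac{(v_1,\tau v_2)}{w_1-w_2}.
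\]
This agrees with \eqref{eq:unstable}. The values at $w_1=\pm w_2$ follow by continuity.

\emph{Boundary insertions.} Take $w=\sv/\mu$ and $i=\sgn\mu$. By \eqref{eq:disk}, $b_\mu=\mu^{-1}\kappa_i(w)/(w-z)$. The function $e^{x/w}$ is now single-valued, so the Hankel contour closes up to the circle of $\oint_\mu$. This gives $F^\ep_{g,n}=W^\ep_{g,n}$.
\end{proof}

\begin{example}
Consider the M\"obius strip with winding number $1$, so $(c_1,c_2)=(0,-1)$. The lowest order graph has one vertex, a disk of degree $1$ and a crosscap of degree $2$. Its weight is $\frac{q^{1/2}}{\sv}\cdot\frac q{\sv^2}\cdot\frac{\sv}{\sv+\sv/2}=\frac23q^{3/2}\sv^{-3}$. The B-model gives
\[
\frac{1}{2\pi\ii}\oint_1\frac{\sqrt q}Y\,e^{(Y+q/Y)/\sv}\Big(\frac Y\sv-\frac{Y^2}{Y^2+q}\Big)\frac{dY}Y=\frac23\,\frac{q^{3/2}}{\sv^3}+O(q^{5/2}).
\]
\end{example}

\section{Real Gromov-Witten invariants and the non-equivariant limit}\label{sec:real}

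In this section $(c_1,c_2)=(1,0)$ when $\ep=1$. Let $\langle f_1,\dots,f_n\rangle^\bR_{\hat g,d}$ be the equivariant real Gromov-Witten invariant of $(\bP^N,\RP^N)$, for connected real curves of genus $\hat g$ and degree $d$ with $n$ conjugate pairs of marked points \cite{GZ18}. We use the orientations of \cite{GZ19}, normalized by $\langle H^N\rangle^\bR_{0,1}=1$; see \cite[Section 4.3]{GZ23} for this sign.

The localization theorem \cite[Theorem 4.6]{GZ19} expresses this invariant as a sum over connected graphs with an involution, all of whose invariant edges have odd degree. Their quotients are the graphs of Section \ref{sec:types} that are not counted in \eqref{eq:orientable}. In our notation, the weights in that theorem are those of Definition \ref{def:A}, multiplied by $(-1)^{h_v-1}$ for each vertex, by $-1$ for each edge, and by $\ii$ for each crosscap leaf. The product of these factors is $(\ii)^{2g-2}$, and $\hat g=2g-1$. So the theorem reads
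\begin{multline}\label{eq:GZ}
(\ii)^{2-2g}\sum_dq^{d/2}\langle f_1,\dots,f_n\rangle^\bR_{2g-1,d}\\
=\la f_1,\dots,f_n\ra^1_g-\tfrac12\la f_1+\theta f_1,\dots,f_n+\theta f_n\ra^0_g .
\end{multline}

\begin{theorem}\label{thm:real}
Let $g\ge\frac12$, $n\geq1$, $2g-2+n>0$, and $f_l=H^{k_l}/(w_l-z)$. As series in the variables $1/w_l$,
\begin{multline*}
\sum_dq^{d/2}\langle f_1,\dots,f_n\rangle^\bR_{2g-1,d}\\
=(\ii)^{2g-2}\Big(\big(\textstyle\bigotimes_l\cI_{f_l}\big)(\omega^1_{g,n})-\frac12\big(\bigotimes_l\cI_{f_l+\theta f_l}\big)(\omega^0_{g,n})\Big).
\end{multline*}
For $q\ne0$ the spectral curves are defined at $a_1=\dots=a_m=0$, and the identity holds there.
\end{theorem}
\begin{proof}
The equivariant identity follows from \eqref{eq:GZ} and Theorem \ref{thm:general}.

Fix a monomial in the $1/w_l$. Its coefficient on the left is a polynomial in $a$ and $q^{1/2}$. Indeed, it consists of equivariant integrals over compact moduli spaces, and these vanish for large $d$ by dimension. Its coefficient on the right is a polynomial in $a$, $q$, the $y_i^{-1}$, and finitely many coefficients of $R_i$ and $\sL_i(\Omega_1)$.

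By Lemma \ref{lma:periods} these are stationary phase coefficients. They continue analytically over the connected set where $q\ne0$ and $\prod_{j>0}(H^2-a_j^2)-q$ has simple roots. Simple roots of this even polynomial are nonzero, so $\Omega_1$ stays regular at the critical points. The set contains all points with $a=0$ and $q\ne0$, and the identity extends there by analytic continuation.
\end{proof}

For $m=1$ and $\sv=0$ we have $\kappa_1(w)=H$, and $\cI_{H/(w-z)}$ is the integral of $e^{x/w}/(2\pi\ii)$ over a large circle. This gives a real counterpart of the Norbury-Scott formula: near $Y_1=\dots=Y_n=\infty$,
\[
\omega^1_{g,n}=\sum_{k_1,\dots,k_n\ge0}\la H\psi^{k_1},\dots,H\psi^{k_n}\ra^1_g\ \prod_{l=1}^n\frac{(k_l+1)!\,dx_l}{x_l^{k_l+2}}\qquad(2g-2+n>0).
\]

\begin{example}
At $\sv=0$ we have $x^2=p^2+4q$, and the recursion gives
\[
\omega^1_{1,1}=\Big(\frac q{2p^4}-\frac1{24p^2}\Big)dp,\qquad\omega^1_{\frac32,1}=s\Big(\frac1{4p^4}+\frac{5q}{2p^6}\Big)dp .
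\]
The first form yields $\la H\ra^1_1=-\frac1{24}$ and $\la H\psi^2\ra_1^1=\frac q{24}$. These equal the closed genus one invariants of $\bP^1$, so by \eqref{eq:GZ} the corresponding real invariants vanish. The second form yields $\la H\psi^2\ra^1_{3/2}=\frac s{24}$. This agrees with the weight $s\int_{\Mbar_{1,2}}\psi_1^2$ of the only graph of degree one.
\end{example}

\end{document}
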